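\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\hc}{\widehat{\mathbb C}}
\newcommand{\ud}{\mathbb D}
\newcommand{\uh}{\mathbb H}
\newcommand{\I}{\mathcal I}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hausdorff dimension of escaping sets over the parameter space of a Speiser function}
\author{Claude}
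\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four, and even three, singular values are known to suffice for a meromorphic function to have an escaping set of any prescribed Hausdorff dimension in $[0,2]$. A function with four singular values has a half-plane of quasiconformal deformations, and we prescribe the dimension for all of them at once. A function $d$ on the half-plane occurs in this way if and only if $2/d-1$ is an infimum of non-negative harmonic functions. This condition is necessary in every natural family with finitely many singular values, with no assumption on the order, the poles or the asymptotic values. With six or more singular values, the corresponding realization statement is false.
\end{abstract}

\section{Introduction and main results}

Let $f:\C\to\hc$ be a transcendental meromorphic function, and let $S(f)\subset\hc$ be the set of its singular values, that is, its critical and asymptotic values. The functions for which $S(f)$ is finite form the \emph{Speiser class} $\s$, and those for which it has exactly $q$ points form the class $\s_q$. We are concerned with the Hausdorff dimension $\dim\I(f)$ of the \emph{escaping set} $\I(f)=\{z: f^n(z)\to\infty\}$.

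In $\s_2$ this dimension is $1/2$ or $2$. Aspenberg and Cui proved that every number in $[0,2]$ occurs in $\s$ \cite{AC1}, and then that it occurs in $\s_4$ \cite[Theorem 1.1]{AC2}. Bergweiler and Cui \cite{BC2} lowered the number of singular values to three.

\begin{thma}
For $q=3$ and $q=4$,
$$\{\dim\I(f): f\in\s_q\}=[0,2].$$
\end{thma}

Fu and Su \cite{FS} have recently obtained every value in $[1,2]$ with entire functions having at most three finite singular values. All these results prescribe the dimension for one function. We ask how far it can be prescribed on a whole parameter space.

Functions $f$ and $g$ are \emph{quasiconformally equivalent} if $g=\varphi\circ f\circ\psi^{-1}$ with quasiconformal homeomorphisms $\varphi,\psi$ of $\C$; see \cite{EL}. For a set $E\subset\hc$ of $q\ge3$ points, let $\T(E)$ be its Teichm\"uller space. It consists of the classes $[\varphi]$ of quasiconformal homeomorphisms of $\hc$, up to isotopy relative to $E$ and postcomposition with M\"obius maps. If $S(f)=E$, then $\dim\I(g)$ turns out to depend only on $[\varphi]$ (Proposition \ref{welldef}). So $f$ has a \emph{dimension function}
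$$d_f:\T(E)\to[0,2],\qquad d_f([\varphi])=\dim\I(\varphi\circ f\circ\psi^{-1}).$$
For $q=3$ the space $\T(E)$ is a point, so equivalent functions have the same dimension, as was expected in \cite{AC2}. For $q=4$ it is the upper half-plane $\uh$.

Following Fuhrer, Ransford and Younsi \cite{FRY}, we call a function \emph{inf-harmonic} if it is the pointwise infimum of a family of non-negative harmonic functions. We allow the empty family. By Harnack's inequality, an inf-harmonic function on a domain is identically $0$, or identically $\infty$, or else positive, continuous and superharmonic. Our main result determines all dimension functions in $\s_4$.

\begin{theorem}\label{main}
For every set $E\subset\hc$ of four points,
$$\{d_f: S(f)=E\}=\left\{\frac{2}{1+u}:\ u\text{ is inf-harmonic on }\T(E)\right\}.$$
\end{theorem}

Constant $u$ gives \cite[Theorem 1.1]{AC2}. Non-constant $u$ gives \cite[Theorem 1.2]{AC2}, which says that equivalent functions in $\s_4$ may have different dimensions. The examples of that paper correspond to particular harmonic functions, such as $\pi\re(i/\log\tau)$. The choice $u=\min\{\im\tau,1\}$ shows that $d_f$ need not be differentiable, and can be constant on an open set without being constant.

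One inclusion holds for any number of singular values. As in \cite{ABF}, a \emph{natural family} is a family of meromorphic functions $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$, where $\varphi_\lambda,\psi_\lambda$ are quasiconformal homeomorphisms of $\C$ depending holomorphically on $\lambda$.

\begin{theorem}\label{variation}
Let $(f_\lambda)$ be a natural family in $\s$ over a simply connected domain $\Lambda\subset\C$. Then $2/\dim\I(f_\lambda)-1$ is inf-harmonic on $\Lambda$.
\end{theorem}

\begin{corollary}\label{ranges}
For $f\in\s$, the dimensions of the escaping sets of the functions equivalent to $f$ form either a single point of $[0,2]$, or a non-empty interval in $(0,2)$ without a largest element. Each such set occurs for some $f\in\s_4$.
\end{corollary}

One might expect Theorem \ref{main} to hold for every $q$, with pluriharmonic functions in place of harmonic ones. It does not.

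\begin{theorem}\label{six}
For every $q\ge6$ there are a set $E$ of $q$ points and a positive pluriharmonic function $u$ on $\T(E)$ such that $d_f\ne2/(1+u)$ for all $f$ with $S(f)=E$.
\end{theorem}

We do not settle the case $q=5$, nor do we determine which dimension functions come from entire functions.

The main difficulty in Theorem \ref{variation} is the following. Points escaping near infinity move holomorphically; for entire functions this is due to Rempe \cite{Re}, and Rempe and Stallard \cite{RS} used it to show that affinely equivalent entire functions with bounded singular sets have escaping sets of equal dimension. But under a general holomorphic motion the Hausdorff dimension need not even be subharmonic \cite{RY}, in contrast to the packing dimension \cite{FRY}. Nor can we use the formula of Mayer and Urba\'nski \cite{MU}, which excludes asymptotic values at $\infty$ and poles of unbounded multiplicity. We show instead that
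\begin{equation}\label{structure}
\dim\I(f_\lambda)=\max\{\delta(f_\lambda),c\},
\end{equation}
where $c$ is independent of $\lambda$ and $\delta$ is the exponent of a Poincar\'e series near infinity. This exponent is modelled on the eventual hyperbolic dimension of DeZotti and Rempe-Gillen \cite{DR}. Its variation is handled by the entropy argument of Ransford \cite{Ra} and Astala \cite{As}.

\medskip
\noindent\emph{Structure of the article.} Section \ref{infinity} introduces $\delta$, and Section \ref{var} proves Theorem \ref{variation}. In Section \ref{con} we build functions in $\s_4$ from quotients of elliptic functions. Their dimensions are computed in Section \ref{est}, which completes the proof of Theorem \ref{main}. Theorem \ref{six} is proved in Section \ref{many}.

\section{Speiser functions near infinity}\label{infinity}

The \emph{exponent} of a series $\sum x_j^t$ is the infimum of all $t>0$ for which it converges. By Koebe's theorem we mean the distortion and one-quarter theorems, applied on compact subsets of a fixed domain. We shall use the following results. Part (i) goes back to Teichm\"uller (see \cite[Section 2]{BK}), part (ii) is \cite[Theorem 1.1]{BK}, and part (iii) is \cite[Theorem 1.3]{MU}.

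\begin{thmb}
Let $f\in\s$. Suppose that $\infty$ is not an asymptotic value and that all poles $a_j$ have multiplicity $M$, with $f(z)\sim(b_j/(z-a_j))^M$ near $a_j$. Then, with sums over $a_j\neq0$:
\begin{itemize}
\item[(i)] the order $\rho$ of $f$ is the exponent of $\sum|a_j|^{-t}$;
\item[(ii)] if $\rho<\infty$, then $\dim\I(f)\le 2M\rho/(2+M\rho)$;
\item[(iii)] $\dim\I(f)$ is the exponent of $\sum(|b_j|/|a_j|^{1+1/M})^t$.
\end{itemize}
\end{thmb}

\noindent\emph{Expansion.} Let $f\in\s$ be arbitrary. Fix a finite set $\Sigma\subset\C$ which has at least two points and contains $S(f)\cap\C$, and put $W=\C\setminus\Sigma$. Then $f:f^{-1}(W)\to W$ is a covering of infinite degree. Let $\sigma_G$ be the density of the hyperbolic metric of curvature $-1$ on a domain $G$. Hyperbolic lengths refer to $W$ unless stated otherwise. Recall that $\sigma_W(z)\sim1/(|z|\log|z|)$ as $z\to\infty$.

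Let $D\subset\hc$ be a round disk about $w_0$ with $D\setminus\{w_0\}\subset W$, and let $f(p)\notin D$. Each component $U$ of $f^{-1}(D)$ is simply connected and omits $p$, and $U\cap f^{-1}(W)$ covers $D\cap W$. Hence
\begin{equation}\label{local}
\sigma_{D\cap W}(f(z))|f'(z)|\ge\sigma_U(z)\ge\frac1{2|z-p|}\qquad\text{for }z\in U\cap f^{-1}(W).
\end{equation}
Near $w_0$ the densities $\sigma_{D\cap W}$ and $\sigma_W$ are comparable. By compactness of $\hc$, there is $c_0>0$ with
\begin{equation}\label{global}
\sigma_W(f(z))|f'(z)|\ge\frac{c_0}{1+|z|}\qquad\text{for }z\in f^{-1}(W).
\end{equation}
So there is $c_1>0$ such that $f$ expands the hyperbolic metric by a factor of at least $4c_1\log|z|$ at every large $z\in f^{-1}(W)$.

From now on $R$ is a large number. An \emph{$R$-branch} at $w\in W$ is a germ $\phi$ at $w$ of a branch of $f^{-n}$, for some $n\ge1$, such that $|f^k(\phi(w))|>R$ for $0\le k<n$.

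\begin{proposition}\label{extend}
Let $G\subset W$ be a simply connected domain in which any two points are joined by a path of hyperbolic length at most $c_1\log R$. Every $R$-branch at a point of $G$ extends to a univalent map on $G$, which is a $\sqrt R$-branch at every point. Its image has hyperbolic diameter at most $1$.
\end{proposition}

\begin{proof}
Let $|z|>R$, and lift a path in $W$ of length at most $c_1\log R$ from $f(z)$ to a path from $z$. As long as the lift stays in $\{|\zeta|>\sqrt R\}$, its length is at most $1/2$. The distance between the circles of radii $\sqrt R$ and $R$ tends to $\log2>1/2$, so the lift stays there throughout. We can therefore repeat the argument along an orbit. The monodromy theorem gives the extension, which is univalent because it has a left inverse.
\end{proof}

\noindent\emph{A critical exponent.} For $v\in W$, let $\delta_R(f,v)$ be the infimum of all $t>0$ such that
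$$\sum_{\phi(v)\in B}|\phi'(v)|^t<\infty\qquad\text{for every bounded }B\subset\C,$$
where $\phi$ runs through the $R$-branches at $v$. This is a non-increasing function of $R$. Applying Proposition \ref{extend} and Koebe's theorem in a thin neighbourhood of a shortest geodesic gives
\begin{equation}\label{basepoint}
\delta_R(f,w)\le\delta_{\sqrt R}(f,v)\qquad\text{if }\dist_W(v,w)\le c_1\log R-1.
\end{equation}
Consequently
$$\delta(f)=\lim_{R\to\infty}\delta_R(f,v)$$
depends neither on $v$ nor on $\Sigma$.

If $D$ is a small disk about $v$, its images under the $R$-branches at $v$ are pairwise disjoint, since $n$ is the time at which points of $\phi(D)$ first enter $D$. So, for some $c_2>0$,
\begin{equation}\label{disjoint}
\text{the disks }D(\phi(v),c_2|\phi'(v)|)\text{ are pairwise disjoint and omit }0.
\end{equation}
Comparing areas shows that $\delta(f)\le2$.

\begin{proposition}\label{lower}
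$\dim\I(f)\ge\delta(f)$.
\end{proposition}

\begin{proof}
As in \cite{MU}, we use a non-autonomous iterated function system. Let $0<s<t<\delta(f)$, fix $v\in W$, and let $T$ be large.

There is $N$ such that $f$ takes no value more than $N$ times in $\overline D(0,T)$. Fix $N+1$ preimages of $v$. For large $b$, lift from each of them a path from $v$ to $b$ of length $\log\log|b|+O(1)$. The endpoints are distinct, and by \eqref{global} their moduli are at most $(\log|b|)^{O(1)}$. Thus there is $T'>T$ such that every $b$ with $|b|>T'$ has a preimage $b_1$ with $T<|b_1|<|b|/2$. Repeating this, we find a $T$-branch $\chi$ at $b$ with $|\chi(b)|\le T'$.

Choose $R>T'^2$ so large that $\dist_W(v,w)\le c_1\log R-1$ for $T\le|w|\le T'$. Since $\delta_R(f,v)>t$, there is a point $a$ with $|a|\ge R$ such that $\sum|\phi'(v)|^t$ diverges over the $R$-branches with $\phi(v)\in D(a,1/2)$.

Now fix $b$ with $|b|>T'$, and $\chi$ as above. Continue each of these $\phi$ along a shortest geodesic to $\chi(b)$. Then $\phi\circ\chi$ is a $T$-branch at $b$, and it extends univalently to $D(b,2)$. By Koebe's theorem there is $C>1$, independent of $\phi$, such that $\phi\circ\chi$ maps $\overline D(b,1)$ into $D(\phi(v),C|\phi'(v)|)$ and multiplies distances there by at least $|\phi'(v)|/C$.

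Let $s<s'<t$. By \eqref{disjoint} the numbers $|\phi'(v)|$ tend to zero. As the series diverges, there are arbitrarily large $k$ for which at least $2^{ks'}$ of them lie in $[2^{-k},2^{1-k})$. By \eqref{disjoint} again, we can select a fixed proportion of these branches whose points $\phi(v)$ are $5C2^{-k}$-separated. Take $k$ large and put $\varepsilon=2^{-k}/C$. We have shown:
\begin{quote}
If $|b|>T'$, then for some $\varepsilon\le1/2$ there are at least $\varepsilon^{-s}$ maps $\overline D(b,1)\to\overline D(a,1)$ which are $\sqrt T$-branches at every point, multiply distances by at least $\varepsilon$, and have images at mutual distance at least $\varepsilon$.
\end{quote}

Apply this to a sequence $T_j\to\infty$ with $T_{j+1}>T_j'$, and let $a_j$ be the corresponding points. Taking $b=a_j$ and $b=a_{j+1}$ gives families $\mathcal F_j$ and $\mathcal F_j'$ of maps into $\overline D(a_j,1)$. Let $\mathcal G_1,\mathcal G_2,\dots$ be the sequence consisting of $n_1$ copies of $\mathcal F_1$, then $\mathcal F_1'$, then $n_2$ copies of $\mathcal F_2$, then $\mathcal F_2'$, and so on. Let $\varepsilon_k$ be the number belonging to $\mathcal G_k$, and put $r_k=\varepsilon_1\cdots\varepsilon_k$. If $n_j$ grows fast enough, then $\log r_{k+1}/\log r_k\to1$.

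The images of the maps $\phi_1\circ\dots\circ\phi_k$ with $\phi_i\in\mathcal G_i$ are at least $r_k^{-s}$ compact sets at mutual distance at least $r_k$. Their unions decrease to a compact subset of $\I(f)$. This set carries a probability measure giving equal mass to the pieces of each generation. A set with diameter in $[r_{k+1},r_k)$ has mass at most $r_k^s$. The mass distribution principle gives $\dim\I(f)\ge s$.
\end{proof}

Put $J_R=\{z: R<|f^n(z)|<\infty\text{ for all }n\ge0\}$.

\begin{proposition}\label{null}
For large $R$, the set $J_R\setminus\I(f)$ has zero area.
\end{proposition}

\begin{proof}
Otherwise it contains a density point $z$ of $J_R$, and $f^{n_k}(z)\to w\in\C$ along a subsequence. The corresponding branches of $f^{-n_k}$ extend to $D(w,2)$, and their images of $D(w,1)$ shrink to $z$ with bounded distortion. Since $f(J_R)\subset J_R$, the set $J_R$ has full measure in $D(w,1)$. No point of this disk is eventually mapped to a pole, for then a later iterate would have modulus less than $R$ on an open subset. So all iterates are holomorphic on the disk, with modulus at least $R$. The Schwarz--Pick lemma now contradicts the expansion of the hyperbolic metric.
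\end{proof}

\section{Variation of the dimension}\label{var}

Let $(f_\lambda)$ be as in Theorem \ref{variation}. We may suppose that $\Lambda$ is $\ud$ or $\C$, that any given parameter is $0$, and that $f_0=f$ and $\varphi_0=\psi_0=\mathrm{id}$. Then $\varphi_\lambda$ and $\psi_\lambda$ are holomorphic motions, hence jointly continuous on $\Lambda\times\hc$. Taking difference quotients in $f_\lambda(\psi_\lambda(y))=\varphi_\lambda(f(y))$ shows that $f_\lambda(z)$ is holomorphic in $(\lambda,z)$ away from the poles. We use S{\l}odkowski's theorem \cite{Sl}: a holomorphic motion of a subset of $\C$ over a disk extends to a holomorphic motion of $\C$ by quasiconformal homeomorphisms.

\medskip
\noindent\emph{A holomorphic motion.} For a holomorphic function $w(\lambda)$ with $|w|>1$, write $\dot w$ for its derivative and $\|\dot w\|=|\dot w|/(|w|\log|w|)$. The next proposition adapts \cite[Proposition 3.6]{Re}. The important addition is the conformality in (a).

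\begin{proposition}\label{motion}
Let $v\in W$ and $\Delta=D(0,r)\Subset\Lambda$. There are constants $C,\beta>0$ and a bounded open neighbourhood $V$ of $\Sigma\cup\{v\}$ with the following property. For large $R$, let $X$ be the open set consisting of $V\setminus\Sigma$ and of all points $\phi(w)$, where $\phi$ is an $R$-branch at some $w\in V\setminus\Sigma$. Then there is a holomorphic motion $\Theta_\lambda$ of $\C$ over $\Delta$ such that:
\begin{itemize}
\item[(a)] $\Theta_\lambda$ is holomorphic on $X$, and near $v$ it is the translation by $\varphi_\lambda(v)-v$;
\item[(b)] for $z\in X\setminus V$ we have $f_\lambda(\Theta_\lambda(z))=\Theta_\lambda(f(z))$, $\|\dot\Theta_\lambda(z)\|\le C$ and $|z|^\beta\le|\Theta_\lambda(z)|\le|z|^{1/\beta}$;
\item[(c)] $\Theta_\lambda(J_R\cap\I(f))\subset\I(f_\lambda)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose concentric disks $\Delta\Subset\Delta'\Subset\Delta''\Subset\Lambda$. By the Schwarz--Pick lemma there is $C_0$ such that $\|\dot w\|\le C_0$ on $\Delta$ whenever $|w|>1$ on $\Delta'$. Put $C=3C_0$ and $\beta=e^{-Cr}$. Let $V$ be the union of the disks $D(s,\varepsilon)$, $s\in\Sigma\cup\{v\}$, where $\varepsilon$ is so small that the disks $D(\varphi_\lambda(s),\varepsilon)$ are disjoint for each $\lambda\in\Delta''$. Choose $R_0>1$ so large that, for $\lambda\in\Delta$:
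\begin{itemize}
\item the disks $D(\varphi_\lambda(s),\varepsilon)$ lie in $D(0,R_0)$;
\item $|\varphi_\lambda(y)|>R_0$ implies $|\varphi_\mu(y)|>1$ for all $\mu\in\Delta'$, and likewise for $\psi$;
\item $f_\lambda$ expands the metric $|dz|/(|z|\log|z|)$ by at least $2$ wherever $|z|>R_0$ and $R_0<|f_\lambda(z)|<\infty$.
\end{itemize}
The last property follows from \eqref{local} for $f_\lambda$, with a fixed disk $D$ about $\infty$ and with $\psi_\lambda(p)$ in place of $p$.

A \emph{section} is a holomorphic function $w$ on a disk about $0$ with $w(\lambda)\in\varphi_\lambda(W)$. The map $(\lambda,z)\mapsto(\lambda,f_\lambda(z))$ is topologically equivalent to $\mathrm{id}\times f$. So if $f(z)=w(0)$, there is a unique holomorphic \emph{lift} $z(\lambda)$ with $z(0)=z$ and $f_\lambda(z(\lambda))=w(\lambda)$. Call $w$ \emph{slow} if $|w|>R_0$ and $\|\dot w\|\le C$ on $\Delta$. A slow function is a section over $\Delta$, and it satisfies
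\begin{equation}\label{slow}
|w(0)|^\beta\le|w(\lambda)|\le|w(0)|^{1/\beta}.
\end{equation}

We claim that if $R$ is large, $|z|>R$, and $w$ is either a section over $\Delta''$ or slow, then the lift is slow. In the first case, fix two points $p_1,p_2\notin f^{-1}(W)$, which exist by Picard's theorem. The lift avoids $\psi_\lambda(p_1)$ and $\psi_\lambda(p_2)$. By Schottky's theorem $|z(\lambda)|>R_0$ on $\Delta'$ if $R$ is large, and so the lift is slow.

In the second case, consider $\lambda\in\Delta$ with $|z(\lambda)|>R_0$. Put $y=\psi_\lambda^{-1}(z(\lambda))$, $a(\mu)=\psi_\mu(y)$ and $b(\mu)=\varphi_\mu(f(y))$. Differentiating $f_\mu(a(\mu))=b(\mu)$ and $f_\mu(z(\mu))=w(\mu)$ at $\mu=\lambda$ gives
$$f_\lambda'(z(\lambda))(\dot z-\dot a)=\dot w-\dot b.$$
Hence $\|\dot z\|\le C_0+(C+C_0)/2=C$ at $\lambda$. If $R^\beta>R_0$, integration along radii shows that $|z(\lambda)|$ never drops to $R_0$. This proves the claim.

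Move $z\in D(s,\varepsilon)\setminus\Sigma$ by the section $\Theta_\lambda(z)=z-s+\varphi_\lambda(s)$, and move the rest of $X$ by successive lifts. This gives (b). For $z\in J_R\cap\I(f)$, lift the section $\varphi_\lambda(f^n(z))$ successively along the orbit of $z$, and let $n\to\infty$. By \eqref{slow} and Montel's theorem, a diagonal subsequence gives slow functions $z_k$ with $z_k(0)=f^k(z)$ and $f_\lambda(z_k(\lambda))=z_{k+1}(\lambda)$. Put $\Theta_\lambda(z)=z_0(\lambda)$. Then (c) follows from \eqref{slow}.

To prove injectivity, suppose that $\Theta_\mu(z)=\Theta_\mu(z^*)$. If $z\in X$, the $f_\mu$-orbit of this point first enters $D(0,R_0)$ at the time $n$ when the $f$-orbit of $z$ first enters $V$. Hence $z^*\in X$ with the same $n$, and $f^n(z^*)=f^n(z)$. Uniqueness of lifts gives $z=z^*$. If $z\neq z^*$ both lie in $J_R\cap\I(f)$, write $z_0^*-z_0=\gamma(\lambda-\mu)^p+\cdots$ with $\gamma\ne0$ and $p\ge1$. Then
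$$\log\frac{z_k^*(\lambda)}{z_k(\lambda)}=\frac{\gamma\,(f_\mu^k)'(z_0(\mu))}{z_k(\mu)}(\lambda-\mu)^p+\cdots.$$
By slowness the left side is $O(\log|z_k(\mu)|)$ on $\Delta$, uniformly in $k$. By expansion the coefficient on the right is at least a constant times $2^k\log|z_k(\mu)|$ in modulus. This contradicts Cauchy's estimate.

Now extend the motion by S{\l}odkowski's theorem. Locally on $X$ we have $f_\lambda^n\circ\Theta_\lambda=f^n+\text{const}$, with $f_\lambda^n$ locally univalent. This gives (a).
\end{proof}

\begin{proposition}\label{delta}
The function $2/\delta(f_\lambda)-1$ is inf-harmonic on $\Lambda$.
\end{proposition}

\begin{proof}
The base parameter is arbitrary and $\delta\le2$. So it suffices, assuming $\delta(f)>0$, to find a harmonic function $h$ on $\Lambda$ with
\begin{equation}\label{touch}
h(0)\le1/\delta(f)\qquad\text{and}\qquad h(\lambda)\ge1/\delta(f_\lambda)\quad\text{for all }\lambda.
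\end{equation}
Let $0<t<\delta(f)$, and take $\Delta$, $R$ and $\Theta_\lambda$ as above. There are distinct $R^2$-branches $\phi_j$ at $v$ with $(\phi_j(v))$ bounded and $\sum|\phi_j'(v)|^t=\infty$. By Proposition \ref{extend} they map a fixed disk about $v$ into a bounded subset of $X$. By Cauchy's formula, the functions
$$a_j(\lambda)=(\Theta_\lambda\circ\phi_j)'(v)$$
are holomorphic and locally uniformly bounded on $\Delta$. They are the derivatives at $\varphi_\lambda(v)$ of distinct $R^\beta$-branches of $f_\lambda$, whose values there are bounded. In particular they have no zeros.

For $j\le N$ put $p_j=|a_j(0)|^t/Z_N$, where $Z_N=\sum_{j\le N}|a_j(0)|^t$, and let
$$H_N=-\sum_{j\le N}p_j\log p_j,\qquad h_N(\lambda)=-\frac1{H_N}\sum_{j\le N}p_j\log|a_j(\lambda)|.$$
Then $H_N\to\infty$, since $\max p_j\to0$. Jensen's inequality gives
$$H_N(1-sh_N(\lambda))\le\log\sum_{j\le N}|a_j(\lambda)|^s\qquad(s>0),$$
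with equality for $\lambda=0$ and $s=t$. It follows that
\begin{equation}\label{entropy}
h_N(0)\le\frac1t\ \text{ for large }N,\qquad\liminf_{N\to\infty}h_N(\lambda)\ge\frac1{\delta_{R^\beta}(f_\lambda,\varphi_\lambda(v))}.
\end{equation}
The $h_N$ are harmonic and locally uniformly bounded below. By Harnack's theorem we may take subsequential limits, first as $N\to\infty$, then as $R\to\infty$, and finally as $t\to\delta(f)$ and $\Delta$ exhausts $\Lambda$. The limit satisfies \eqref{touch}.
\end{proof}

\noindent\emph{Dimension above the critical exponent.} We now show that if $\dim\I(f)$ exceeds $\delta(f)$, then no deformation can decrease it. The reason is that the dilatation of $\Theta_\lambda$ has density zero at most escaping points.

\begin{proposition}\label{density}
Let $0<t<2$, and let $Y$ be a union of compact sets $Q_j$ with diameters $d_j>0$ and $\sum d_j^t<\infty$. Let $\Theta:\C\to\C$ be quasiconformal, with $\bar\partial\Theta=0$ almost everywhere on $B\setminus Y$, where $B$ is open. If $A\subset B\setminus Y$ and $\dim A>t$, then $\dim\Theta(A)\ge\dim A$.
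\end{proposition}

\begin{proof}
The measure $\nu=\sum d_j^{t-2}\area|_{Q_j}$ is finite. By the $5r$-covering lemma, the points $z$ with $\limsup_{r\to0}\nu(D(z,r))/r^t>0$ form a set of dimension at most $t$. So do the points with $\dist(z,Q_j)\le d_j$ for infinitely many $j$. Removing both sets from $A$ leaves a set $A'$ of the same dimension. If $z\in A'$ and $r$ is small, every $Q_j$ meeting $D(z,r)$ has $d_j<r$. Therefore
$$\area(Y\cap D(z,r))\le r^{2-t}\nu(D(z,r))=o(r^2).$$
The maps
$$\zeta\mapsto\frac{\Theta(z+r\zeta)-\Theta(z)}{\Theta(z+r)-\Theta(z)}$$
are uniformly quasiconformal and fix $0$ and $1$, and their complex dilatations tend to zero locally in measure as $r\to0$. So they tend to the identity. Using this for $1/2\le|\zeta|\le1$ and $r=2^{-k}$, we obtain
$$\frac{\log|\Theta(w)-\Theta(z)|}{\log|w-z|}\to1\qquad\text{as }w\to z.$$
For each $\varepsilon>0$, the set $A'$ is thus a countable union of sets on which $|\Theta(w)-\Theta(z)|\ge|w-z|^{1+\varepsilon}$. Hence $\dim\Theta(A')\ge\dim A'/(1+\varepsilon)$.
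\end{proof}

\begin{proposition}\label{dichotomy}
If $\dim\I(f)>\delta(f)$, then $\dim\I(f_\lambda)\ge\dim\I(f)$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Let $\delta(f)<t<\dim\I(f)$. Apply Proposition \ref{motion} with $\lambda\in\Delta$ and with $R$ so large that $\delta_{R^{1/4}}(f,v)<t$. If $J_R\cap\I(f)$ has positive area, then so has $\I(f_\lambda)$, and we are done. By Proposition \ref{null} we may therefore suppose that $J_R$ has zero area.

The compact set $K=\overline D(0,R)\setminus V$ lies within hyperbolic distance $\log\log R+O(1)$ of $v$. By \eqref{basepoint}, we have $\delta_{\sqrt R}(f,w)<t$ for all $w\in K$ if $R$ is large. Cover $K$ by finitely many disks $\overline D(w_i,\eta)$ with $w_i\in K$, where $\eta<1$ is so small that all $\sqrt R$-branches at $w_i$ extend to $D(w_i,2\eta)$ by Proposition \ref{extend}. Let the $Q_j$ be these disks together with their images under these branches. By Koebe's theorem, $\sum(\diam Q_j)^t$ converges over the $Q_j$ which meet any given disk $B$.

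For $z\notin J_R$, consider the first point of its orbit outside $\{R<|w|<\infty\}$. If this point is in $K$, then $z$ lies in some $Q_j$. If it is in $V\setminus\Sigma$, then $z\in X$. The remaining possibility, that it lies in $\Sigma\cup\{\infty\}$, occurs for only countably many $z$. Thus $\bar\partial\Theta_\lambda=0$ almost everywhere outside $\bigcup Q_j$.

The set $A=J_{2R}\cap\I(f)$ meets no $Q_j$. It has the same dimension as $\I(f)$, which is the union of its iterated preimages. Proposition \ref{density}, applied to $A\cap B$ for larger and larger disks $B$, gives $\dim\I(f_\lambda)\ge\dim\Theta_\lambda(A)\ge\dim\I(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variation}]
Put $c=\inf_\lambda\dim\I(f_\lambda)$. Propositions \ref{lower} and \ref{dichotomy}, applied at each parameter, give \eqref{structure}. So $2/\dim\I(f_\lambda)-1$ is the minimum of the function in Proposition \ref{delta} and a constant in $[0,\infty]$.
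\end{proof}

\begin{proposition}\label{welldef}
Composing $f\in\s$ on either side with affine maps does not change $\dim\I(f)$. If $S(f)$ has at least three points, then $d_f$ is well defined.
\end{proposition}

\begin{proof}
The functions $f$ and $e^af(e^bz+b')+a'$ lie in the natural family obtained by multiplying $a,a',b,b'$ by $\lambda\in\C$. Inf-harmonic functions on $\C$ are constant, which proves the first statement.

Every point of $\T(S(f))$ has a representative $\varphi$ fixing $\infty$, and the measurable Riemann mapping theorem provides a matching $\psi$. Let $g_1,g_2$ correspond to $[\varphi_1]=[\varphi_2]$. Lifting the isotopy (see \cite[Section 3]{EL} or the proof of \cite[Lemma 2.3]{BC1}) gives $g_2=L\circ g_1\circ A$, where $A$ is affine and $L$ is a M\"obius map with $L\circ\varphi_1=\varphi_2$ on $S(f)$. If $\infty\in S(f)$, then $L$ is affine and we are done.

Otherwise Theorem B(iii) applies with $M=1$. It says that $\dim\I(g_i)$ is the exponent of $\sum_{g_i(z)=w}\|g_i'(z)\|^{-t}$ for $w=\infty$, with the norm taken in the spherical metric. By Koebe's theorem this exponent is the same for all $w\notin S(g_i)$. It is not affected by $L$ and $A$, which are bi-Lipschitz on the sphere.
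\end{proof}

\section{The construction}\label{con}

Like the functions in \cite{AC2}, our functions come from Weierstra{\ss} functions. We glue together a chain of rational maps of two kinds. \emph{Tubes} have few preimages of a given value, and they increase $\log|z|$ by a multiple of a Poisson kernel in $\tau$. \emph{Pillows} have many evenly spread preimages, and they hardly increase $\log|z|$.

\medskip
\noindent\emph{The blocks.} For $\tau\in\uh$, let $\wp$ be the Weierstra{\ss} function with periods $1$ and $\tau$, and put $P(z)=\wp(z+\tau/2)$. This function is even, and it is finite and injective on $[0,1/2]$. Its critical values form a set $E_\tau$ of four points, including $\infty$.

For independent periods $\omega_1,\omega_2$, let $Y(\omega_1,\omega_2)$ be the sphere obtained as the quotient of $\C$ by the maps $z\mapsto\pm z+2j\omega_1+2k\omega_2$, $j,k\in\mathbb Z$. Then $P$ induces a rational function on $Y(\omega_1,\omega_2)$ with critical values in $E_\tau$. Its poles are double, because the quotient map branches only at periods. Let $\gamma^-$ and $\gamma^+$ be the projections of $[0,1/2]$ and $\omega_2+[0,1/2]$. Both arcs are mapped homeomorphically onto $P([0,1/2])$.

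Each block has a \emph{type}, a \emph{size} $N\in\mathbb N$, a \emph{length} $\ell$ and a \emph{height function} $y$ with values in $[0,\ell]$.

The type of a \emph{tube} is a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$. Put $\omega=c\tau+d$, $\omega'=a\tau+b$ and
\begin{equation}\label{kernel}
\kappa(\tau)=\pi\im\frac{\omega'}{\omega}=\frac{\pi\im\tau}{|c\tau+d|^2}.
\end{equation}
The tube is $Y(\omega,N\omega')$. Its points are represented by $z=s\omega+t\omega'$ with $s\in\mathbb R$ and $0\le t\le N$. We put $y=\kappa t$ and $\ell=\kappa N$. On $\{0<t<N\}$, the function $\xi=\exp(-\pi iz/\omega)$ is a conformal coordinate with $\log|\xi|=y$. In each layer $j\le t\le j+1$, the rational function takes every value at most eight times.

The type of a \emph{pillow} is an integer $m\ge1$. The pillow is the $m$-fold cover of $Y(N,N\tau)$ branched over the projections of $0$ and $N\tau$. It is a sphere with coordinate $\xi$, where
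\begin{equation}\label{xi}
\xi^m=\frac{N^2}{\wp(z/2N)-\wp(\tau/2)}.
\end{equation}
The induced rational function has degree $4mN^2$, critical values in $E_\tau$, and double poles. We replace each of $\gamma^\pm$ by one of its lifts. We put $\ell=(4/m)\log N$ and let $y$ be $\log|\xi|$, truncated to $[0,\ell]$.

\medskip
\noindent\emph{Gluing.} Let $B_1,B_2,\dots$ be blocks, infinitely many of them pillows. We always take the sizes so large that, for $\tau=i$, the two arcs of each block are separated by a ring of modulus at least $1$. Cut $B_k$ along $\gamma_k^+$ and $B_{k+1}$ along $\gamma_{k+1}^-$, and glue the banks crosswise, identifying points with the same image. This gives a Riemann surface $X_\tau$, homeomorphic to the plane, and a meromorphic function $F_\tau$ on it. Let $p_k$ be the endpoint of $\gamma_k^-$ corresponding to $z=0$. It has height $0$ in $B_k$ and, for $k\geq2$, height $\ell_{k-1}$ in $B_{k-1}$.

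The real-linear map $s+it\mapsto s+\tau t$ induces a quasiconformal map $\varphi_\tau$ of $\hc$ taking $E_i$ to $E_\tau$, and $\tau\mapsto[\varphi_\tau]$ is the classical identification of $\uh$ with $\T(E_i)$. We choose the arcs in the pillows for $\tau=i$ and transport them by the same linear map. It then induces a quasiconformal map $X_i\to X_\tau$ covering $\varphi_\tau$.

By Gr\"otzsch's inequality $X_i$ is conformally the plane, and hence so is $X_\tau$. Let $Z:X_\tau\to\C$ be conformal with $Z(p_1)=0$, and put $f_\tau=F_\tau\circ Z^{-1}$. Thus $f_\tau=\varphi_\tau\circ f_i\circ\psi_\tau^{-1}$ with $\psi_\tau$ quasiconformal.

The critical values of $f_\tau$ are the four points of $E_\tau$, and all its poles are double. It has no asymptotic value. Indeed, a curve tending to infinity crosses infinitely many pillows from $\gamma^-$ to $\gamma^+$. Each crossing corresponds to a path of diameter at least $\im\tau$ in the $z$-plane, whereas the components of the $P$-preimage of a small disk are small. Hence $S(f_\tau)=E_\tau$.

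\medskip
\noindent\emph{Position of the blocks.} The point of the next estimate is that its constants do not depend on the sizes.

\begin{proposition}\label{position}
For $k\ge2$ there is $C_k=C_k(\tau)\geq1$, depending only on $\tau$ and the types of $B_{k-1},B_k,B_{k+1}$, with the following property. If the sizes of these blocks exceed $C_k$, then
\begin{equation}\label{height}
\big|\log|Z|-\log|Z(p_k)|-y\big|\le C_k\qquad\text{on }B_k.
\end{equation}
If moreover $B_k$ is a pillow of size $N$ and $v\notin E_\tau$, then $Z(B_k)$ contains at least $N^2/9$ points $\zeta$ with
\begin{equation}\label{derivative}
f_\tau(\zeta)=v,\qquad|\zeta f_\tau'(\zeta)|\le C(v,\tau)\,C_kN.
\end{equation}
\end{proposition}

\begin{proof}
For bounded $z$, the right side of \eqref{xi} tends to $z^2/4$ as $N\to\infty$. For bounded $z-N\tau$, it is asymptotic to a non-zero constant times $N^4(z-N\tau)^{-2}$. So, for both kinds of block, there is $T$ depending only on the type and on $\tau$ such that the ring $\{T<y<\ell-T\}$ separates $\gamma^-$ from $\gamma^+$ for large $N$.

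On this ring of $B_k$, the function $\log Z$ is a univalent function of $\log\xi$ which commutes with translation by $2\pi i$. By Koebe's theorem,
\begin{equation}\label{ring}
\left|\frac{d\log Z}{d\log\xi}\right|\asymp1\qquad\text{for }T+1\le y\le\ell-T-1,
\end{equation}
with absolute constants. The mean of $\log|Z/\xi|$ over the circle $|\xi|=e^y$ is independent of $y$. Hence $\log|Z|-y$ has oscillation bounded by an absolute constant on this smaller ring.

The end $\{y\le T+1\}$ lies in a fixed compact subset of a model surface, which contains $\gamma^-$ and is embedded in the block for all large $N$. For a tube, the model is $\{s\omega+t\omega':|t|<t_0\}$ modulo the maps $z\mapsto\pm z+2j\omega$. For a pillow, it is the $m$-fold cover of $D(0,t_0)/\pm$ branched at $0$. Here $t_0$ does not depend on $N$. Translation by $\omega_2$ shows that the other end has the same model.

Gluing the models at the junction of two consecutive blocks therefore gives a Riemann surface which depends only on $\tau$ and the two types. On it $Z$ is univalent and omits $0$. By Koebe's theorem in finitely many charts, the oscillation of $\log|Z|$ on the two ends is bounded independently of the sizes. This proves \eqref{height}.

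In a pillow, consider the points above $z=N(s+t\tau)$ with $1/3\le s,t\le2/3$. For large $N$, at least $N^2/9$ of them satisfy $P(z)=v$, and $|P'(z)|$ is the same at all of these. By \eqref{xi} they have $y=\ell/2+O(1)$ and $|d\log\xi/dz|\asymp1/N$, with constants depending on $m$ and $\tau$. Now \eqref{derivative} follows from \eqref{ring} and the chain rule.
\end{proof}

\section{Estimate of the dimension}\label{est}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a quasiconformal homeomorphism $\varphi_*$ of $\hc$ with $\varphi_*(E_i)=E$, fixing $\infty$ if $\infty\in E$. We identify $\uh$ with $\T(E)$ by $\tau\mapsto[\varphi_\tau\circ\varphi_*^{-1}]$. The complex dilatation of this representative is holomorphic in $\tau$. So for every $f$ with $S(f)=E$, the Ahlfors--Bers theorem gives a natural family over $\uh$ whose escaping sets have dimension $d_f(\tau)$. By Theorem \ref{variation}, $2/d_f-1$ is inf-harmonic. In particular $d_f$ is continuous.

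Conversely, let $u$ be inf-harmonic on $\uh$. Put $M=2$ if $\infty\in E$, and $M=1$ otherwise. We shall take $f=\varphi_*\circ f_i\circ\psi_*^{-1}$, with $f_i$ from Section \ref{con} and with a quasiconformal $\psi_*$ that makes $f$ meromorphic. Then $S(f)=E$ and $d_f(\tau)=\dim\I(g)$, where $g=L\circ f_\tau$ and $L$ is a M\"obius map such that $L\circ\varphi_\tau\circ\varphi_*^{-1}$ fixes $\infty$. The function $g$ has no asymptotic values, and all its poles have multiplicity $M$. By continuity, it suffices to achieve $\dim\I(g)=2/(1+u(\tau))$ for $\tau$ in a countable dense set $\mathcal D\subset\uh$.

\medskip
\noindent\emph{Choice of the blocks.} There are non-negative harmonic functions $h_n$ with $\liminf h_n=Mu/2$ on $\mathcal D$; if $u\equiv\infty$, take $h_n=n$. Up to positive factors, the functions \eqref{kernel} are the Poisson kernels at the points of $\mathbb Q\cup\{\infty\}$. By the Herglotz representation, each $h_n$ is a pointwise limit of finite positive combinations of them. So we can choose finite sums $g_n=\sum_j\alpha_{n,j}\kappa_{n,j}$, with $\alpha_{n,j}>0$, such that
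\begin{equation}\label{approx}
\liminf_{n\to\infty}g_n(\tau)=Mu(\tau)/2\qquad\text{for }\tau\in\mathcal D.
\end{equation}

The chain is built in stages. Stage $n$ consists of tubes with kernels $\kappa_{n,j}$ and sizes $\lceil\alpha_{n,j}L_n\rceil$, followed by a pillow $B_{k_n}$ of type $n$ and size $N_n=\lceil e^{L_n/2}\rceil$. The numbers $L_n$ are still to be chosen. All types, and hence all constants $C_k(\tau)$, are already fixed. We may assume that $C_k\ge\kappa_k+1/\kappa_k$ if $B_k$ is a tube with kernel $\kappa_k$.

All sizes and lengths in stage $n$ tend to infinity with $L_n$. We choose the $L_n$ inductively, taking the first $n$ points of $\mathcal D$ into account at step $n$. In this way we arrange that, for every $\tau\in\mathcal D$, Proposition \ref{position} applies to all large $k$, and
\begin{equation}\label{fast}
C_2+\dots+C_{k+1}=o(\ell_k),\qquad\ell_1+\dots+\ell_{k_{n-1}}=o(L_n).
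\end{equation}

Fix $\tau\in\mathcal D$, and $v\notin E_\tau$ with $L(v)\ne\infty$. The $n$th pillow has length $\ell_{k_n}\sim2L_n/n=o(L_n)$. By \eqref{fast}, both $n$ and $C_2+\dots+C_{k_n}$ are $o(L_n)$. The tubes of stage $n$ thus have total length $L_ng_n(\tau)+o(L_n)$. Summing \eqref{height}, we obtain
\begin{equation}\label{pillow}
\log|Z|=L_n(g_n(\tau)+o(1))\qquad\text{on }B_{k_n}.
\end{equation}

\noindent\emph{Upper bound.} By Theorem B(i), applied to $1/(f_\tau-v)$, the order $\rho$ of $g$ is the exponent of $\sum|\zeta|^{-s}$, summed over the $v$-points $\zeta$ of $f_\tau$. By \eqref{height} and \eqref{fast}, we have $\log|Z|\ge\ell_{k-1}/2+y$ on $B_k$ for large $k$. So a tube $B_k$ contributes at most
$$\frac{8e^{-s\ell_{k-1}/2}}{1-e^{-s\kappa_k}}.$$
These terms are summable for every $s>0$, since $k$ and $1/\kappa_k$ are $o(\ell_{k-1})$. The $n$th pillow contains at most $8nN_n^2$ such points, counting both banks of the cuts. By \eqref{pillow} it contributes at most
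$$\exp\big(L_n(1-sg_n(\tau)+o(1))\big).$$
By \eqref{approx}, the series converges when $sMu(\tau)>2$. Thus $\rho\le2/(Mu(\tau))$. Theorem B(ii) gives $\dim\I(g)\le2/(1+u(\tau))$, a bound which is trivial if $u(\tau)=0$.

\medskip
\noindent\emph{Lower bound.} Given $R$, choose a pole $a$ of $g$ with $|a|>R+1$. Every large $\zeta$ has a preimage in $D(a,1)$ at which $|g'|\asymp|\zeta|^{1+1/M}$. If $f_\tau(\zeta)=v$, this gives an $R$-branch $\phi$ of $g^{-2}$ at $L(v)$, with value in $D(a,1)$ and
$$|\phi'(L(v))|\asymp\frac1{|\zeta|^{1+1/M}|f_\tau'(\zeta)|}.$$
By \eqref{derivative} and \eqref{pillow}, the $n$th pillow contributes to $\sum|\phi'(L(v))|^t$ at least
$$\exp\left(L_n\Big(1-\frac t2-\frac{t\,g_n(\tau)}M+o(1)\Big)\right).$$
By \eqref{approx}, these terms are unbounded if $0<t<2/(1+u(\tau))$. Proposition \ref{lower} now gives $\dim\I(g)\ge\delta(g)\ge2/(1+u(\tau))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ranges}]
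Up to affine maps, two equivalent functions lie in a natural family over a disk, obtained by multiplying the complex dilatations of $\varphi$ and $\psi$ by $\lambda$. By Theorem \ref{variation} and Proposition \ref{welldef}, the set of dimensions is an interval. It is a point if it contains $0$, and also, by the minimum principle, if it has a largest element. For the converse, let $0\le a<b<\infty$ and apply Theorem \ref{main} to the constants and to the functions
$$a+\im\tau,\qquad a+\frac{b-a}\pi\arg\tau,\qquad\min\{a+\im\tau,b\}.$$
Their ranges are $(a,\infty)$, $(a,b)$ and $(a,b]$.
\end{proof}

\section{Speiser functions with many singular values}\label{many}

The obstruction behind Theorem \ref{six} is the failure of von Neumann's inequality in three variables. Let $\A$ consist of the functions $\re F$, where $F$ is holomorphic on $\ud^3$ and $F(T)+F(T)^*\ge0$ for every triple $T$ of commuting matrices of norm less than $1$. This is the Herglotz form of Agler's class \cite{Ag}. It is a convex cone of non-negative pluriharmonic functions, it contains the non-negative constants, and it is closed under locally uniform limits.

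Kaijser and Varopoulos \cite{Va} found a polynomial $p$ with $|p|<1$ on $\ud^3$ and $\|p(T)\|>1$ for such a triple. Hence
\begin{equation}\label{bad}
h_*=\re\frac{1+p}{1-p}\quad\text{is positive and pluriharmonic, but }h_*\notin\A.
\end{equation}

Let $\mu_1,\mu_2,\mu_3$ be measurable functions of modulus at most $1$ which vanish outside pairwise disjoint bounded sets. For $\lambda\in\ud^3$, let $\varphi_\lambda$ have complex dilatation $\sum\lambda_j\mu_j$. Given $f\in\s$ with $f(0)\ne\infty$, let $f_\lambda=\varphi_\lambda\circ f\circ\psi_\lambda^{-1}$ be meromorphic, where $\varphi_\lambda$ and $\psi_\lambda$ fix $0$, $1$ and $\infty$. In the next two propositions, implied constants may depend on $\lambda$.

\begin{proposition}\label{agler}
If $0<|b-a|\le|c-a|$, there is $h\in\A$ such that
$$\log\frac{|\psi_\lambda(c)-\psi_\lambda(a)|}{|\psi_\lambda(b)-\psi_\lambda(a)|}=h(\lambda)+O(1),$$
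with an error bound independent of $a,b,c$.
\end{proposition}

\begin{proof}
After affine changes of coordinates, we have $a=0$, $|b|=1$ and $|c|=e^\ell$. If $\ell=0$, take $h=0$. Otherwise, by quasisymmetry, the left side is $2\pi\operatorname{mod}\psi_\lambda(\{1<|z|<e^\ell\})+O(1)$.

Pull the complex dilatation of $\psi_\lambda$ back to $0<\re\zeta<\ell$ by $z=e^\zeta$, and extend it with period $\ell$. We obtain $\nu_\lambda=\sum\lambda_j\nu_j$ on the torus with periods $\ell$ and $2\pi i$, where $\sum|\nu_j|\le1$. The Beltrami equation for $\nu_\lambda$ has a homeomorphic solution $w=\zeta+B(\lambda)\bar\zeta+(\text{periodic})$, with $|B(\lambda)|<1$. The map $e^\zeta\mapsto\exp(w/(1-B))$ is quasiconformal and has the same dilatation as $\psi_\lambda$ on the ring. So the modulus above, multiplied by $2\pi$, is $h(\lambda)+O(1)$ with
$$h=\ell\re\frac{1+B}{1-B}.$$

It remains to show that $\|B(T)\|\le1$. Give the torus area $1$, and let $S$ be its Beurling transform. It annihilates constants and is unitary on the functions of mean zero. The function $g=\bar\partial w$ satisfies $g=\nu_\lambda(1+Sg)$, so $B(\lambda)=\int(I-\nu_\lambda S)^{-1}\nu_\lambda$. For a vector $e$, put $\nu_T=\sum\nu_jT_j$ and $G=(I-\nu_TS)^{-1}\nu_Te$. As the $T_j$ commute, the Neumann series gives $\int G=B(T)e$. From $G=\nu_T(e+SG)$ we get
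$$\|G\|_2^2\le|e|^2+\|SG\|_2^2=|e|^2+\|G\|_2^2-|B(T)e|^2,$$
and so $|B(T)e|\le|e|$.
\end{proof}

\begin{proposition}\label{touchA}
If $\delta(f)>0$, then some $h\in\A$ satisfies \eqref{touch} on $\ud^3$.
\end{proposition}

\begin{proof}
Fix a small disk $D$ about a point $v\in W$, and a disk $D_\infty=\{|w|>R_1\}\cup\{\infty\}$ on which the $\mu_j$ vanish. We choose them so that their closures avoid $\Sigma\cup\{f(0)\}$. Let $\phi$ be an $R$-branch at $v$, with orbit $z_0=\phi(v),\dots,z_n=v$. Let $U_k$ be the component containing $z_k$ of $f^{-1}(D_\infty)$ if $k<n-1$, and of $f^{-1}(D)$ if $k=n-1$. These domains are simply connected and omit $0$. Let $b_k$ be a point of $\partial U_k$ nearest to $z_k$. For $k<n-1$, let $m_k\in\mathbb N\cup\{\infty\}$ be the degree of $f$ on $U_k$.

Fix $\lambda$, and apply Proposition \ref{motion} on the complex line through $0$ and $\lambda$. For large $R$, put $\tilde z_k=\Theta_\lambda(z_k)$ and $\tilde U_k=\psi_\lambda(U_k)$. We claim that
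\begin{equation}\label{product}
\begin{split}
\log|\tilde z_0\,(f_\lambda^n)'(\tilde z_0)|={}&\sum_{k<n}\log\frac{|\psi_\lambda(z_k)|}{|\psi_\lambda(z_k)-\psi_\lambda(b_k)|}\\
&+\sum_{k<n-1}\Big(\frac{\log|\psi_\lambda(z_{k+1})|}{m_k}+\log\min\{\log|z_{k+1}|,m_k\}\Big)+O(n),
\end{split}
\end{equation}
with a constant independent of $\phi$ and $R$.

We have $\tilde z_{n-1}=\psi_\lambda(z_{n-1})$. For $k<n-1$, the path $s\mapsto\varphi_{s\lambda}^{-1}(\Theta_{s\lambda}(z_{k+1}))$, $0\le s\le1$, has bounded hyperbolic length in $D_\infty\setminus\{\infty\}$. This follows from Proposition \ref{motion}(b), since $\varphi_\lambda^{-1}(w)$ is holomorphic in $(\lambda,w)$ near $w=\infty$. The lift of this path joins $z_k$ to $\psi_\lambda^{-1}(\tilde z_k)$ in $U_k$. As $\psi_\lambda$ is quasiconformal, the points $\psi_\lambda(z_k)$ and $\tilde z_k$ are at bounded hyperbolic distance in $\tilde U_k$. Koebe's theorem and quasisymmetry give, for all $k<n$,
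\begin{equation}\label{compare}
|\tilde z_k|\asymp|\psi_\lambda(z_k)|,\qquad\sigma_{\tilde U_k}(\tilde z_k)\asymp|\psi_\lambda(z_k)-\psi_\lambda(b_k)|^{-1}.
\end{equation}
For $k=n-1$ we have $|f_\lambda'(\tilde z_k)|\asymp\sigma_{\tilde U_k}(\tilde z_k)$. For $k<n-1$, the map $\tilde f=\varphi_\lambda^{-1}\circ f_\lambda:\tilde U_k\to D_\infty$ is conformally equivalent to a power map on a disk or to the exponential map on a half-plane. With $x=\log(|\tilde f(\tilde z_k)|/R_1)$, this gives at $\tilde z_k$
$$\left|\frac{f_\lambda'}{f_\lambda}\right|\asymp\left|\frac{\tilde f'}{\tilde f}\right|=\sigma_{\tilde U_k}\,m_k\sinh\frac x{m_k}\asymp\sigma_{\tilde U_k}\,e^{x/m_k}\min\{x,m_k\},$$
where $m\sinh(x/m)$ means $x$ if $m=\infty$. By \eqref{compare}, $x=\log|\psi_\lambda(z_{k+1})|+O(1)$. By Proposition \ref{motion}(b), $x\asymp\log|z_{k+1}|$. The chain rule now gives \eqref{product}.

Apply Proposition \ref{agler} to the triples $(z_k,b_k,0)$ and $(0,1,z_{k+1})$. It shows that the right side of \eqref{product} is $h_\phi(\lambda)+O(n)$ for a function $h_\phi\in\A$ which is determined by $\phi$.

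Now take $t$, $\phi_j$, $p_j$ and $H_N$ as in the proof of Proposition \ref{delta}. They depend only on $f$, $v$ and $R$. Put $\tilde h_N=H_N^{-1}\sum_{j\le N}p_jh_{\phi_j}\in\A$. If $\phi_j$ is a branch of $f^{-n_j}$, expansion gives
$$n_j\log(c_1\log R)\le-\log|\phi_j'(v)|+O(1),$$
uniformly in $j$. The points $\tilde z_0$ are bounded as $j$ varies, and $h_N(0)\le1/t$. So for each $\lambda$ and all large $R$,
$$\limsup_{N\to\infty}|\tilde h_N(\lambda)-h_N(\lambda)|\le\frac{C(\lambda)}{t\log(c_1\log R)}.$$
In particular $\tilde h_N(0)$ is bounded. Take subsequential limits of $\tilde h_N$ as $N\to\infty$, then as $R\to\infty$, and then as $t\to\delta(f)$. By \eqref{entropy}, the limit $h\in\A$ satisfies \eqref{touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Let $L$ be a large real number, and let $E$ be a set of $q$ points containing $0,1,L,L^2,L^3$ and $\infty$. Put $\mu_j(z)=z/\bar z$ for $L^{j-1}<|z|<L^j$, and $\mu_j=0$ elsewhere. Then $\varphi_\lambda$ is affine in logarithmic coordinates on each of these rings, and
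$$\varphi_\lambda(L^{j-1})/\varphi_\lambda(L^j)=L^{-(1+\lambda_j)/(1-\lambda_j)}.$$
For representatives $\varphi$ fixing $0$ and $\infty$, the ratio $\varphi(L^{j-1})/\varphi(L^j)$ defines a holomorphic function on the simply connected manifold $\T(E)$, omitting $0$ and $1$. Lift it through the elliptic modular function to a map $\tau_j:\T(E)\to\uh$ which is purely imaginary at $[\mathrm{id}]$. Put
$$\Pi_j=\frac{\pi\tau_j-i\log L}{\pi\tau_j+i\log L},\qquad\Pi=(\Pi_1,\Pi_2,\Pi_3):\T(E)\to\ud^3.$$
The modular function is asymptotic to $16e^{\pi i\tau}$ as $\im\tau\to\infty$. Hence $\Pi([\varphi_\lambda])\to\lambda$ locally uniformly as $L\to\infty$. Since $\A$ is closed, \eqref{bad} lets us fix $L$ and $\varepsilon>0$ such that $\varepsilon+h_*(\Pi([\varphi_\lambda]))$ is not in $\A$. Put $u=\varepsilon^{-1}h_*\circ\Pi$. Then the pluriharmonic function $k(\lambda)=(1+u([\varphi_\lambda]))/2$ is not in $\A$. In particular it is not constant.

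Suppose that $S(f)=E$ and $d_f=2/(1+u)$. After a translation of the variable we have $f(0)\ne\infty$, and $\dim\I(f_\lambda)=1/k(\lambda)$. Since $k$ has no maximum at $0$, Propositions \ref{lower} and \ref{dichotomy} give $\delta(f)=\dim\I(f)>0$. The function $h\in\A$ of Proposition \ref{touchA} then satisfies $h(0)\le k(0)$ and $h(\lambda)\ge1/\delta(f_\lambda)\ge k(\lambda)$. By the minimum principle $h=k$, a contradiction.
\end{proof}

\end{document}
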